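# Absorption imaging of quantum gases near surfaces with optimal incoherent light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a deterministic probe sequence for spatially incoherent absorption imaging of ultracold gases. The light is switched between $M$ spatial modes whenever the atomic dipole passes through zero. For optically thin clouds, the image is exactly that of an ideal incoherent mixture of these modes in any static optical environment, with a cross section known in closed form. No $M$-mode probe of the same duration guarantees a larger cross section. At arbitrary optical depth, the error decays exponentially with the exposure time, and the exponent is optimal. For rubidium, an 11.8 µs sequence retains 90% of the cross section and suppresses standing waves to 1% between 6 and 75 µm from a flat mirror. This gives the atom number without calibration against coherent images. A diffuser producing Gaussian speckle needs at least 1.7 ms for the same uniformity and cross section.

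---

Quantum gases held a few micrometers from a solid are used to (i) map magnetic fields and currents [1,2], (ii) measure surface forces [3], and (iii) study low-dimensional many-body physics [4]. In most of these experiments, the measured quantity is the shadow that the atoms cast in a resonant laser beam.

The coherence of that beam makes the shadow difficult to interpret. Reflection creates a standing wave, so the signal per atom depends on height, while edges and dust add further fringes [5]. The standing wave above a clean mirror can be modeled [2,5], and background fringes can be removed numerically [6,7]. Neither approach recovers atoms that sit in the dark.

Fekete *et al.* [8] recently addressed this problem with a rotating diffuser, which gave smooth illumination near a complex surface for exposures above 12 µs. Three limitations remain: (i) the averaging is statistical; (ii) the measured densities are reduced and must be calibrated against coherent images; and (iii) the modulation that lowers the spatial coherence also broadens the spectrum, at a cost that was not quantified. Deterministic averaging is established in laser projection [9] and fluorescence microscopy [10], where the sample follows the modulation instantly. A resonant atom remembers the field for tens of nanoseconds, so even beams that never overlap in time can interfere through it.

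In this paper, we determine how many mutually incoherent modes fit within an atomic linewidth in a given exposure, and we construct a probe that reaches this limit. It leaves no interference between the modes for thin clouds, and its cross section follows from the pulse timing alone. We then apply it near a reflecting surface and extend it to clouds of any optical depth. All results are analytical and hold in the weak-probe regime.

We describe the probe by a column vector $a(t)$ of spatial-mode amplitudes, in the frame rotating at the atomic resonance. It vanishes outside the exposure $0\le t\le T$. Let $\gamma=\Gamma/2$ be half the natural linewidth. The optics are static and linear, with path differences much shorter than $c/\gamma$ (16 m for rubidium), and are otherwise arbitrary. A local field $f$ drives an atomic dipole proportional to

$$
(\chi f)(t)=\gamma\int_{-\infty}^{t}e^{-\gamma(t-t')}f(t')\,dt' . \tag{1}
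$$

For a thin cloud, the field at a camera point is $ga-\sum_m c_m\chi(b_ma)$. The row vectors $g$ and $b_m$ describe propagation to the camera and to atom $m$. The numbers $c_m$ describe scattering from the atoms to the camera and are proportional to the resonant cross section $\sigma_0$. To first order in the optical depth, the recorded signal is

$$
I=gJg^\dagger-2\,\mathrm{Re}\sum_m c_m\,b_mAg^\dagger,\qquad
J=\int aa^\dagger dt,\qquad A=\int(\chi a)\,a^\dagger dt . \tag{2}
$$

The rank of the coherence matrix $J$ counts the mutually incoherent modes [11]. An ideal source, both incoherent and strictly resonant, would have $A=J$. We call a probe *exact with efficiency* $\eta$ if $A=\eta J$ with real $\eta$. Its shadow and reference frames then equal those of the ideal source with $\sigma_0$ replaced by $\eta\sigma_0$, whatever the surfaces, dust and aberrations.

For a general probe, an atom in the local field $f=ba$ has the cross section $\sigma_0\,\mathrm{Re}\langle f,\chi f\rangle/\|f\|^2$, where $\langle\cdot,\cdot\rangle$ is the inner product in time. Let $\eta_{\min}$ be the infimum of the factor multiplying $\sigma_0$ over all $b$ with $f\neq0$. It is the efficiency that can be guaranteed in an unknown environment.

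To state the main result, let $\alpha\in(0,\pi/2)$ be the unique solution of

$$
\gamma T\tan\alpha+2\alpha=M\pi,\qquad\text{and set}\qquad \eta_M=\cos^2\alpha . \tag{3}
$$

*(i) Every probe of duration $T$ with $\operatorname{rank}J\ge M$ has $\eta_{\min}\le\eta_M$. (ii) Every coherence matrix of rank $M$ is produced by a probe of duration $T$ that is exact with efficiency $\eta_M$.*

Statement (i) applies to each individual exposure, so it covers diffusers, scanned beams and frequency-shifted beams alike. To prove it, write $\mathrm{Re}\langle f,\chi f\rangle=\langle f,Kf\rangle$, where $K$ has the kernel $\tfrac{\gamma}{2}e^{-\gamma|t-t'|}$ on $[0,T]$. The spectrum of $K$ is classical [12]. Its eigenvalues lie in $(0,1)$ and can be written as $\gamma^2/(\gamma^2+\omega^2)$. Differentiating the eigenvalue equation gives

$$
f''=-\omega^2f,\qquad f'(0)=\gamma f(0),\qquad f'(T)=-\gamma f(T).
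$$

Hence $f=\sin(\omega t+\alpha)$, with $\tan\alpha=\omega/\gamma$ and $\omega T+2\alpha$ a positive multiple of $\pi$. The $M$th largest eigenvalue is therefore $\eta_M$. The functions $ba(t)$ span a space of dimension $\operatorname{rank}J\ge M$, which contains a nonzero function orthogonal to the first $M-1$ eigenfunctions. Its efficiency is at most $\eta_M$.

For statement (ii), take the $M$th eigenfunction and the dipole that it drives from rest,

$$
f(t)=\sin(\omega t+\alpha),\qquad p(t)=\cos\alpha\,\sin\omega t,\qquad \omega=\gamma\tan\alpha . \tag{4}
$$

Indeed, $p+p'/\gamma=f$ and $p(0)=0$. The dipole vanishes at the multiples of $\ell=\pi/\omega$. Cut $[0,T]$ at these instants. By Eq. (3), this gives $M-1$ slots of length $\ell$ and a last slot of length $(\pi-2\alpha)/\omega$.

Let $f_j$ be the restriction of $f$ to slot $j$. Then $\chi f_j$ is zero before that slot and equals $p$ within it. For $j<M$ it is also zero afterward, because the slot ends with the dipole at rest. Thus $\langle f_l,\chi f_j\rangle=0$ for $l\ne j$.

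For the diagonal terms, put $u=\omega t+\alpha$, so that $p=\cos^2\alpha\,\sin u-\sin\alpha\cos\alpha\,\cos u$. At both ends of every slot, including the last, $\sin^2u=\sin^2\alpha$. The integral of $\sin u\cos u$ over each slot therefore vanishes, and

$$
\langle f_l,\chi f_j\rangle=\eta_M\|f_j\|^2\,\delta_{lj}. \tag{5}
$$

Given $J=\sum_{j=1}^Mw_jv_jv_j^\dagger$ with unit vectors $v_j$, choose

$$
a(t)=\sum_{j=1}^M\sqrt{w_j}\;v_j\,f_j(t)/\|f_j\| . \tag{6}
$$

This probe has coherence matrix $J$, and Eq. (5) gives $A=\eta_MJ$, which completes the proof.

In practice, Eq. (6) sends one shaped pulse along each beam in turn. A brief sign reversal at the end of each full pulse brings the dipole to rest. The relative phases of the beams are irrelevant, and dead times may be inserted without affecting exactness. For the rubidium D2 line, $\gamma\approx19.06\ \mu\mathrm{s}^{-1}$, and $\eta=0.9$ requires $\ell\approx0.49$ µs per mode. A 12 µs exposure holds 24 modes at $\eta=0.9$, or 73 modes at $\eta=0.5$.

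Pulses that leave a linear filter at rest are known from communication theory [13] and resonator control [14], and the optimal single-pulse problem goes back to Chalk [15]. The condition $A=\eta J$ has the algebraic form of the Knill–Laflamme condition [16]. Our contribution here is to identify it as the criterion for incoherent resonant imaging, and to show that switching at the dipole zeros is optimal among all multimode waveforms.

For comparison, consider a diffuser that produces fully developed speckle. The field at any point is then a zero-mean circular Gaussian process, with some covariance operator $\Sigma$ on $[0,T]$. The local exposure $\|f\|^2$ has mean $\operatorname{tr}\Sigma$ and variance $\operatorname{tr}\Sigma^2$ [17]. The residual speckle contrast is $\mathcal C=(\operatorname{tr}\Sigma^2)^{1/2}/\operatorname{tr}\Sigma$, and the mean efficiency is $\bar\eta=\operatorname{tr}(K\Sigma)/\operatorname{tr}\Sigma$. Since $\operatorname{tr}K^2\le\gamma T/4$, the Cauchy–Schwarz inequality gives

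$$
\mathcal C\ge\frac{2\bar\eta}{\sqrt{\gamma T}} . \tag{7}
$$

This holds for every rotation speed, grain size and beam diameter. At $T=12$ µs and $\bar\eta=0.9$, the contrast exceeds 11%. A contrast of 1% requires about 1.7 ms or more. Smoother speckle in a short exposure costs either cross section or, through spatial averaging, resolution. Equation (7) may account for part of the density reduction seen in Ref. 8, although we cannot determine how much.

To apply the method near a surface, we use a fan of $M\ge2$ plane waves at grazing angles $\theta_j$, in scalar paraxial optics. Let $x$ be the distance from a flat surface, $q_j=k\sin\theta_j$ the normal wavenumbers and $r_j$ the reflection coefficients. Beam $j$ forms the field $U_j=e^{-iq_jx}+r_je^{iq_jx}$. An atom scatters into the reflected beam both directly and by way of the surface, which supplies a second factor $U_j$. The energy missing from that beam, per unit incident fluence, is therefore

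$$
\eta\sigma_0\,\mathrm{Re}(r_j^*U_j^2)=\eta\sigma_0\left[2|r_j|^2+(1+|r_j|^2)\,\mathrm{Re}(r_je^{2iq_jx})\right].
$$

For $r_j=-1$, this reduces to the standing-wave signal of Ref. 5. We assume that the objective transmits all the reflected beams equally. By Parseval's theorem, aberrations and defocus then do not change the missing energy integrated over the image.

By statement (ii), the beams add without cross terms. The reference frame is uniform, with $I_{\rm ref}\propto\sum_jw_j|r_j|^2$, where $w_j$ now denotes the fluence of beam $j$. The estimate $N_{\rm est}=(2\eta\sigma_0)^{-1}\int(1-I/I_{\rm ref})$, integrated over the image in object-plane units, thus counts an atom at height $x$ with the weight

$$
1+\frac{\mathrm{Re}\sum_jw_j(1+|r_j|^2)\,r_je^{2iq_jx}}{2\sum_jw_j|r_j|^2}. \tag{8}
$$

The illumination has been tuned to reduce reflection effects in lithography [18]. Here we cancel the oscillating term with the antenna weights of Dolph [19]. Space the $q_j$ equally over a range $\Delta q$, fix a tolerance $0<\varepsilon<1$, and put $E=\operatorname{arcosh}(1/\varepsilon)$. Define $\beta_j$ by

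$$
\sum_{j=1}^M\beta_je^{i(2j-M-1)\psi}=\varepsilon\,\mathcal T_{M-1}(\xi\cos\psi),\qquad \xi=\cosh\frac{E}{M-1}, \tag{9}
$$

where $\mathcal T_n$ is the Chebyshev polynomial. Setting $\psi=0$ shows that $\sum_j\beta_j=1$. The weights are nonnegative because $\mathcal T_n(\xi y)=\sum_m(\xi-1)^my^m\mathcal T_n^{(m)}(y)/m!$, and both differentiation and multiplication by $y$ preserve nonnegative Chebyshev coefficients.

Now put $\psi=\Delta q\,x/(M-1)$. Since $\cos u\cosh u\le1$ on $[0,\pi/2]$, we have $|\xi\cos\psi|\le1$ whenever $E/(M-1)\le\psi\le\pi-E/(M-1)$. It follows that

$$
\Big|\sum_j\beta_je^{2iq_jx}\Big|\le\varepsilon\qquad\text{for}\qquad h\equiv\frac{E}{\Delta q}\le x\le\frac{\pi(M-1)}{\Delta q}-h\equiv H . \tag{10}
$$

Choose $w_j\propto\beta_j/[|r_j|(1+|r_j|^2)]$, where the moduli $|r_j|$ can be measured without atoms. If the $r_j$ share a common phase, which need not be known, Eqs. (8) and (10) give the following result. *For every thin cloud of $N$ atoms located between $h$ and $H$,*

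$$
|N_{\rm est}/N-1|\le\kappa\varepsilon,\qquad \kappa=\max_j\frac{1+|r_j|^2}{2|r_j|}. \tag{11}
$$

A reflection phase linear in $q_j$ only shifts the origin of $x$. Further phase deviations of at most $\vartheta$ add at most $\kappa\vartheta$ to the bound. For s-polarized light on quartz, the phase is exactly $\pi$, and $\kappa<1.04$ for $\theta_j\le0.13$.

As an example, take a wavelength of 780 nm, angles from 0.02 to 0.13 rad, $\varepsilon=0.01$, $M=24$ and $\eta=0.9$. Then $h=6.0$ µm, $H=75.8$ µm and $T=11.8$ µs. For $|r_j|=1$, the weight in Eq. (8) is also the normalized local exposure, so this 1% can be compared directly with Eq. (7). At fixed $h$, $H$ and $\eta$, the exposure time and the required angular range grow only as $\ln(1/\varepsilon)$. The exposure time of a diffuser grows as $1/\varepsilon^2$.

When the reflection phase is known to be $\pi$, only the real part in Eq. (10) matters, and the atoms can be placed closer. Take $q_j=(2j-1)q_M/(2M-1)$ and define the weights by

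$$
\sum_j\beta_j\cos(2j-1)\psi=\varepsilon\,\mathcal T_{2M-1}(\xi\cos\psi),\qquad \xi=\cosh\frac{E}{2M-1}.
$$

With $\psi=2q_Mx/(2M-1)$, the same argument gives $h=E/2q_M$ and $H=\pi(2M-1)/2q_M-h$. Five beams at angles up to 0.13 rad then cover 2.6 to 11 µm with $\varepsilon=0.01$ and $\eta=0.9$, in 2.4 µs.

No other source can greatly shorten the 24-beam sequence. A standing wave arises from interference between two points of the incident field separated by $2x$. Suppressing it without prior knowledge of the mirror position and phase means that the degree of coherence has modulus at most $\varepsilon$ at all separations from $2h$ to $2H$. Take $M_0=\lfloor H/h\rfloor+1$ illuminated points spaced by $2h$. If $(M_0-1)\varepsilon<1$, their normalized coherence matrix is strictly diagonally dominant, so $\operatorname{rank}J\ge M_0$. In our example $M_0=13$. Statement (i) then requires $T\ge6.3$ µs for $\eta_{\min}\ge0.9$, which is within a factor of two of our sequence.

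To treat optically thick clouds, we collect the atomic dipoles in a vector $p$ and write the linear Maxwell–Bloch equations as

$$
\dot p=-\gamma p-Gp+Ba,\qquad e=Da+Cp, \tag{12}
$$

where $e$ is the camera field. The term $-\gamma p$ represents spontaneous emission out of the beam. The constant operators $G,B,C,D$ contain the optics, repeated scattering within the beam, and any level shifts. We assume only that these processes create no photons:

$$
\|Da+Cp\|^2+2\,\mathrm{Re}\,p^\dagger(-Gp+Ba)\le\|a\|^2\qquad\text{for all }a,p. \tag{13}
$$

Setting $a=0$ gives $G+G^\dagger\ge0$, so the transfer function $S(s)=D+C(s+\gamma+G)^{-1}B$ is analytic for $\mathrm{Re}\,s>-\gamma$. Inserting $p=(s+\gamma+G)^{-1}Ba$ into Eq. (13) shows that $\|S(s)\|\le1$ there.

We now use $M$ identical full pulses, $\phi\propto\sin(\omega t+\alpha)$ on $[0,\ell]$ with $\|\phi\|=1$ and $\eta=\cos^2\alpha$. They are separated by a dead time $t_d\ge0$, so their period is $\tau=\ell+t_d$. For $t_d=0$, this sequence is less than $2/\gamma$ longer than the optimum at the same $\eta$.

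Let $I_{\rm inc}$ be the sum of the images that the $M$ pulses would give in separate experiments. For a camera region $\Omega$, let $P_\Omega\le1$ be the supremum of $\int_\Omega|S(s)v_j|^2$ over $j$ and $\mathrm{Re}\,s>-\gamma$. *At any optical depth and in any such environment,*

$$
\int_\Omega|I-I_{\rm inc}|\le\delta_0\,P_\Omega\sum_jw_j,\qquad
\delta_0=\frac{1+e^{-\gamma\ell}}{\pi}\,(1-\eta)^{3/2}\sqrt{4+1/\eta}\;\,e^{-\gamma t_d}. \tag{14}
$$

To see this, let $e_j$ be the response to the input $v_j\phi(t)$. For $|\mu|<\gamma$, Plancherel's theorem gives $\int_\Omega\int e^{2\mu t}|e_j|^2dt\le P_\Omega\|e^{\mu t}\phi\|^2$. Apply the Cauchy–Schwarz inequality with the weights $e^{\pm\mu t}$, and let $\mu\to\gamma$. For any delay $d>0$,

$$
\int_\Omega\int|e_j(t+d)\,e_l(t)|\,dt\le P_\Omega\,W e^{-\gamma d},\qquad W=\|e^{\gamma t}\phi\|\,\|e^{-\gamma t}\phi\| .
$$

The difference $I-I_{\rm inc}$ consists of such cross terms, with $d=|j-l|\tau$ and coefficients $\sqrt{w_jw_l}\le(w_j+w_l)/2$. Their sum is at most $2P_\Omega W\sum_jw_j/(e^{\gamma\tau}-1)$. Direct integration gives

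$$
\int_0^\ell e^{2\mu t}(\gamma\sin\omega t+\omega\cos\omega t)^2dt=(\gamma^2-2\gamma\mu+2\mu^2+\omega^2)\,\frac{\omega^2(e^{2\mu\ell}-1)}{4\mu(\mu^2+\omega^2)} .
$$

Evaluating this at $\mu=\pm\gamma$ and $\mu\to0$ yields $W=\pi^{-1}\sinh(\gamma\ell)(1-\eta)^{3/2}\sqrt{4+1/\eta}$. Equation (14) follows from $2\sinh(\gamma\ell)/(e^{\gamma\tau}-1)\le(1+e^{-\gamma\ell})e^{-\gamma t_d}$.

For $\eta=0.9$, we obtain $\delta_0<2.3\%$ without dead time and $\delta_0<0.24\%$ with $t_d=120$ ns. For a resolved cloud obeying Beer's law under equally bright beams, $P_\Omega\sum_jw_j$ is at most the reference signal. In that case, $\delta_0$ bounds the transmission error in each pixel. The transmission in $I_{\rm inc}$ at resonant optical depth $\mathrm{OD}$ is

$$
\int|\hat\phi(\nu)|^2\,e^{-\mathrm{OD}/(1+\nu^2/\gamma^2)}\,\frac{d\nu}{2\pi}.
$$

This function is known and strictly decreasing, so it can be inverted without a coherent calibration image.

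At fixed $M$ and $\eta$, the bound $\delta_0$ decays as $e^{-\gamma T/(M-1)}$, because $T=(M-1)\tau+\ell$. We now show that no waveform has a better exponent. Any unit-energy probe with $M\ge2$ equally populated orthonormal modes has the form $a=M^{-1/2}\sum_jv_j\phi_j(t)$, with orthonormal $\phi_j$ on $[0,T]$. Its mean efficiency is $\bar\eta=\mathrm{Re}\operatorname{tr}A$. Form $I_{\rm inc}$ from any common normalized pulse, and let $\delta$ be the supremum of $\int|I-I_{\rm inc}|$ over all systems obeying Eqs. (12) and (13). *Then*

$$
\delta\ge\frac{\bar\eta-1/n}{\sqrt2\,Mn}\,e^{-n},\qquad n=1+\frac{\gamma T}{M-1}. \tag{15}
$$

The proof first constructs a delay line out of dipoles. A dipole coupled to a one-way channel at the additional rate $\zeta$ satisfies Eq. (13) and transmits $(s+\gamma-\zeta)/(s+\gamma+\zeta)$. A chain of an even number $m$ of them, with $\zeta=2m/d$, has a transfer function that is bounded by one and tends to $e^{-(s+\gamma)d}$ as $m\to\infty$. Place this chain in one arm of a balanced interferometer whose arms select the unit modes $u$ and $u'$. The output tends to $\tfrac12[u^\dagger a(t)+e^{-\gamma d}u'^\dagger a(t-d)]$.

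Define $R_{jl}(d)=\int\phi_j(t-d)\phi_l^*(t)\,dt$ and $\bar R=\operatorname{tr}R/M$. For this system, $I-I_{\rm inc}$ equals $(e^{-\gamma d}/2M)\,\mathrm{Re}\,u'^\dagger[R(d)-R_0(d)\mathbb 1]u$, where $R_0$ is the autocorrelation of the common pulse. Maximizing over $u$ and $u'$ gives an operator norm, which is at least $M^{-1/2}$ times the Frobenius norm. The Frobenius norm is smallest for $R_0=\bar R$, so

$$
\delta\ge\frac{e^{-\gamma d}}{2M^{3/2}}\,\|R(d)-\bar R(d)\mathbb 1\|_F . \tag{16}
$$

We bound this norm by a continuous-time version of the correlation arguments of Welch and of Tang, Fan and Matsufuji [20]. Put $L=n/\gamma$ and $\Lambda(d)=\max(0,1-|d|/L)$, and define

$$
X=\int\Lambda\,|\bar R|^2,\qquad Y=\int\Lambda\,\|R-\bar R\mathbb 1\|_F^2 ,
$$

with both integrals taken over all delays. On the interval $[0,T+L]$, let $Q$ be the sum over $j$ of the projectors onto $\phi_j(t-d)$, integrated over $0\le d\le L$. Let $Z$ be the Hermitian operator with kernel $\Lambda(t-t')\bar R^*(t-t')$. Then

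$$
\operatorname{tr}Q^2=L(MX+Y),\qquad \operatorname{tr}QZ=LMX,\qquad \operatorname{tr}Z^2\le(T+L)X .
$$

We have $ML-(T+L)=(M-1)/\gamma$ and $T+L\le ML$. The inequality $(\operatorname{tr}QZ)^2\le\operatorname{tr}Q^2\operatorname{tr}Z^2$ therefore gives

$$
Y\ge MX\left(\frac{ML}{T+L}-1\right)\ge\frac{(M-1)X}{n}.
$$

Next, $\bar\eta=\tfrac\gamma2\int e^{-\gamma|t|}\bar R(t)\,dt$. Split the integrand with the weights $\Lambda$ and $1-\Lambda\le|t|/L$. Using the Cauchy–Schwarz inequality on the first part and $|\bar R|\le1$ on the second gives $\bar\eta\le\tfrac12\sqrt{\gamma X}+1/n$. Finally, $\int\Lambda=L$ and $R(-d)=R(d)^\dagger$. If $\bar\eta>1/n$, some $d\in(0,L]$ must therefore satisfy

$$
\|R(d)-\bar R(d)\mathbb 1\|_F\ge\sqrt{Y/L}\ge\frac{2\sqrt{M-1}}{n}\left(\bar\eta-\frac1n\right).
$$

Together with Eq. (16), this proves Eq. (15), which is trivial for $\bar\eta\le1/n$. At fixed $M$ and efficiency, the best attainable worst-case error thus obeys $\ln(1/\delta)=\gamma T/(M-1)+O(\ln\gamma T)$.

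The method has several limitations. We have neglected saturation, atomic motion and the reabsorption of light scattered out of the beam. Exactness requires a thin cloud on resonance. Level shifts leave Eq. (14) valid but change the efficiency. The probe reproduces an ideal $M$-mode source for any surface, but such a source need not remove every fringe. In particular, Eq. (11) assumes a surface that is flat over about $H/\theta_1$ on either side of the atoms, which is 4 mm in the first example and 0.8 mm in the second. The fan lowers the coherence only along the surface normal, so the aberration artifacts along the cloud reported in Ref. 8 would call for additional modes. An implementation also needs amplitude and sign control on a scale of tens of nanoseconds, and any frequency shift from an acousto-optic deflector must be compensated. The scheme has not been tested experimentally.

In conclusion, Eq. (3) gives the exact trade-off between exposure time, number of incoherent modes and guaranteed cross section in resonant imaging of thin clouds. Switching beams at the zeros of the atomic dipole attains it with no residual interference between the modes, and the same pulses reach the optimal error exponent for thick clouds. Near a flat surface, they give a height-independent signal and an absolute atom number at the percent level, in an exposure more than a hundred times shorter than Gaussian speckle requires for equal uniformity and cross section. The construction applies to any choice of spatial modes, and so extends to atoms near fibers, cavities and structured samples.

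## Data Availability

No experimental or simulated data were generated. All numerical values follow from the formulas in the text.
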